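\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the universality of extended Q-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ekhammar, Shu and Volin showed that Baxter Q-functions on a simply-laced Dynkin diagram extend, uniquely up to symmetries, to Q-vectors that obey infinitely many fusion, quantisation and projection relations. Their argument uses a density claim for an ODE/IM linear problem and treats the Dynkin types separately. We give a short algebraic proof that is the same in all types. The Q-vectors are built from products of $2\times2$ matrices, and all the relations follow from one comparison with a fixed solution made of weight vectors. The proof also shows that the vector QQ-relations alone imply all the others, which was conjectured for $E_8$.
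\end{abstract}

\section{Introduction}

The spectrum of an integrable model with simply-laced symmetry is commonly described by Baxter Q-functions, one for each node $a$ of the Dynkin diagram. Ekhammar, Shu and Volin \cite{ESV} promoted each of them to a vector $Q_{(a)}$ in the $a$-th fundamental representation. These vectors obey a long list of polynomial relations, found by comparing asymptotics of solutions of a differential equation. The main theorem of \cite{ESV} says that this overdetermined \emph{extended Q-system} is universal: the original functions can be chosen freely, and they determine all the others up to symmetry. This paper proves the theorem by linear algebra.

\subsection{The idea in rank one}

For $\mathfrak{sl}_2$ one is given non-zero numbers $q^{[n]}$, with $n$ even. One looks for vectors $Q^{[n]}\in\CC^2$ with first entry $q^{[n]}$ and $\det(Q^{[n]},Q^{[n+2]})=1$. They are the first columns of the matrices
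\[
g_0=\begin{pmatrix}q^{[0]}&0\\0&1/q^{[0]}\end{pmatrix},\qquad
g_{n+2}=g_n\begin{pmatrix}q^{[n+2]}/q^{[n]}&0\\1&q^{[n]}/q^{[n+2]}\end{pmatrix}.
\]
A single element of $SL_2$ brings two consecutive vectors to the standard basis, so a covariant relation between them need only be checked there. In higher rank we put one such matrix at each node. A single group element then brings to standard position all the Q-vectors whose shifts differ by at most $h+1$, where $h$ is the Coxeter number.

\subsection{State of the art}

\paragraph{ODE/IM.} The vector QQ-relations come from \cite{Sun,MRV}, and the full list of relations from \cite{ESV}. The universality proof in \cite{ESV} has three parts. The Q-functions on the Weyl orbit are computed by a recursion that rests on \cite{MV}. The other components are computed separately for $D_r$, $E_6$, $E_7$ and $E_8$. The unused relations are then verified on solutions of a deformed linear problem, which are argued to be dense by a count of free functions. For type $D_r$, a combinatorial proof with pure spinors was given in \cite{EV}.

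\paragraph{Opers and minors.} The Miura form of a difference oper \cite{MV,FKSZ} is the source of the product above. Koroteev and Zeitlin \cite{KZ} obtained the QQ-relations on the Weyl orbit as identities between generalised minors. The \emph{chains} used below are a bipartite version of their $(G,q)$-Wronskians and of the bands of Francone and Leclerc \cite{FL}, and Lemma~\ref{window} is a form of the gluing formulas in \cite{FL}. For solutions in Grothendieck rings, and the link with the bi-infinite Bott--Samelson variety, see \cite{FH,KLLPW}.

\paragraph{Stokes data.} Stokes factors are related to the Coxeter plane in \cite{GH}, and to $(G,q)$-Wronskians in \cite{Z}. In type $A$, Stokes filtrations can be rebuilt from their recessive lines; see \cite{DH} and the references there. Section~\ref{sec:exist} is modelled on the classical fact that a Stokes filtration splits on a sector slightly wider than a half-turn \cite[Proposition~2.2]{HS}, although that fact is not used.

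\subsection{Goal, results and structure of the paper}

We prove Theorems 3.1 and 3.2 of \cite{ESV} (universality), together with Theorem 3.5 there (the fused flag property). The proof uses no differential equation, no density of a family of solutions and no case analysis. Apart from basic highest-weight theory and the Bruhat decomposition, it needs two standard facts.
\begin{itemize}
\item The adjacency matrix of an $ADE$ diagram has an eigenvector with positive entries and eigenvalue $2\cos(\pi/h)$ \cite[Chapter~1]{GHJ}.
\item Any two reduced words of a Weyl group element are linked by braid moves \cite[Theorem~3.3.1]{BB}.
\end{itemize}
To our knowledge, the new steps are the derivation of all the relations from one formula (Lemma~\ref{key}) and the uniqueness argument of Lemma~\ref{unique}. Together they show that the vector QQ-relations imply all the other relations. For $E_8$ this was conjectured in \cite[Section~1.4]{ESV}.

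Section~\ref{sec:Q} sets up the QQ-relations and solves them. Section~\ref{sec:ext} lists the remaining relations, then states and proves the theorems.

\section{Q-functions and the Coxeter plane}\label{sec:Q}

Let $G$ be a simple simply connected group of type $ADE$, with maximal torus $T$, Borel subgroup $B$, opposite unipotent subgroups $N\subset B$ and $N_-$, and positive roots $\Phi^+$. Root vectors are denoted by $E_\beta$, with $e_a=E_{\alpha_a}$ and $f_a=E_{-\alpha_a}$. We write $a\sim b$ for adjacent nodes. Split the nodes into sets $I_0,I_1$ so that adjacent nodes lie in different sets, and put $I_n=I_{n\bmod2}$.

The fundamental representation $L_a$ has highest weight $\omega_a$ and highest vector $v_a$. Let $\phi_a:SL_2\to G$ be the homomorphism attached to $\alpha_a$. Its image fixes $v_b$ for $b\ne a$, and commutes with the image of $\phi_b$ if also $b\not\sim a$. Put $x_a(t)=\exp(te_a)$ and $\bar s_a=\phi_a\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that $\bar s_av_a=f_av_a$.

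Groups and representations are taken over a field $\KK\supseteq\CC$. Intertwiners and representatives of Weyl group elements are defined over $\CC$. We first treat $Q_{(a)}^{[n]}\in L_a$, for $a\in I_n$, simply as a sequence of vectors. Functions of a spectral parameter are treated in Section~\ref{sec:fun}.

\subsection{QQ-relations}

\paragraph{Components.} For $V\in L_a$ and $w$ in the normaliser of $T$, let $V_w$ be the coefficient of $v_a$ in $w^{-1}V$. Up to a non-zero complex factor it depends only on the weight $w\omega_a$, and we call it the component at $w\omega_a$. These components form the \emph{extremal part} of $V$, and $V_1$ is the \emph{top component}. The \emph{chamber} $w$ is the set of weights $w\omega_b$, where $b$ runs over all nodes.

\begin{lemma}\label{root}
If $w^{-1}\beta<0$, then $\exp(tE_\beta)$ changes no component in the chamber $w$. If $\beta=w\alpha_a$, it changes only the component at $w\omega_a$ in this chamber, by adding $\kappa t$ times the component at $ws_a\omega_a$. Here $\kappa\in\CC^\times$.
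\end{lemma}
\begin{proof}
Conjugate to $w=1$. No weight of $L_b$ lies above $\omega_b$. The $\alpha_a$-string through $\omega_b$ is $\{\omega_b\}$ for $b\neq a$, and $\{\omega_a,s_a\omega_a\}$ for $b=a$.
\end{proof}

\paragraph{The relations.} Both $\Lambda^2L_a$ and $\bigotimes_{b\sim a}L_b$ have the highest weight $2\omega_a-\alpha_a=\sum_{b\sim a}\omega_b$, with multiplicity one. Let $\pi_a$ and $\pi'_a$ be their projections to the irreducible module of this highest weight, normalised by $\pi_a(v_a\wedge f_av_a)=\pi'_a(\bigotimes_{b\sim a}v_b)\neq0$. The \emph{vector QQ-relations} are
\begin{equation}\label{QQ}
\pi_a\Big(Q_{(a)}^{[n]}\wedge Q_{(a)}^{[n+2]}\Big)=\pi_a'\Big(\bigotimes_{b\sim a}Q_{(b)}^{[n+1]}\Big),\qquad a\in I_n .
\end{equation}
They are invariant under the \emph{symmetries} $Q\mapsto xQ$, $x\in G$. Apply $w^{-1}$ and take the highest component. This shows that the extremal part $P_{a,w}^{[n]}=(Q_{(a)}^{[n]})_w$ satisfies
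\begin{equation}\label{WQQ}
P_{a,w}^{[n]}\,P_{a,w\bar s_a}^{[n+2]}-P_{a,w}^{[n+2]}\,P_{a,w\bar s_a}^{[n]}=\prod_{b\sim a}P_{b,w}^{[n+1]},\qquad a\in I_n .
\end{equation}
Any family of extremal parts that satisfies \eqref{WQQ} is called a \emph{Weyl-orbit system}. The signs agree with those of \cite{ESV}, where $\bar s_a^{-1}$ is used to represent $s_a$. We call a Weyl-orbit system \emph{generic} if all $P^{[n]}_{a,w}$ are non-zero.

\paragraph{Chains.} A \emph{chain} is a sequence $g_n\in G$, $n\in\ZZ$, such that
\begin{equation}\label{chain}
g_{n+1}=g_n\prod_{a\in I_n}m_{a,n},\qquad m_{a,n}=\phi_a\begin{pmatrix}*&*\\1&*\end{pmatrix}.
\end{equation}
The factors in the product commute. The Q-vectors of the chain are
\[
Q_{(a)}^{[n]}=g_nv_a=g_{n-1}v_a,\qquad a\in I_n .
\]
If $g_n$ is a chain then so is $xg_n$, for any $x\in G$.

\begin{lemma}\label{solve}
The Q-vectors of a chain satisfy \eqref{QQ}. Any non-zero $q_a^{[n]}\in\KK$, $a\in I_n$, are the top components of the Q-vectors of some chain.
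\end{lemma}
\begin{proof}
We have $Q_{(a)}^{[n+2]}=g_{n+1}v_a=g_n({*}\,v_a+f_av_a)$, and $Q_{(b)}^{[n+1]}=g_nv_b$ for $b\sim a$. So \eqref{QQ} is $g_n$ applied to the normalisation of $\pi_a,\pi'_a$.

For the second claim, take $g_0\in T$ with $\omega_a(g_0)=q_a^{[n]}$ for $a\in I_n$, $n=0,1$, and put
\begin{equation}\label{miura}
m_{a,n}=\phi_a\begin{pmatrix}q_a^{[n+2]}/q_a^{[n]}&0\\1&q_a^{[n]}/q_a^{[n+2]}\end{pmatrix}.
\end{equation}
All $g_n$ lie in $N_-T$, and on this group $g\mapsto(gv_a)_1$ is a character. Hence $(g_nv_a)_1=q_a^{[n]}$ for $a\in I_n$.
\end{proof}

\subsection{The standard chain and the spectrum of $\Lambda$}

Let $c_n$ be the chain with $c_0=1$ and $m_{a,n}=\bar s_a$. Its Q-vectors $\UU_{(a)}^{[n]}=c_nv_a$ are weight vectors, of weights $\lambda_{a,n}=c_n\omega_a$. For $a\in I_n$ we have $\lambda_{a,n+2}=c_n(\omega_a-\alpha_a)$, and therefore
\begin{equation}\label{rec}
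\lambda_{a,n}+\lambda_{a,n+2}=\sum_{b\sim a}\lambda_{b,n+1},\qquad \lambda_{a,n}-\lambda_{a,n+2}=c_n\alpha_a .
\end{equation}
Choose $\mu_a>0$ with $\sum_{b\sim a}\mu_b=2\cos(\pi/h)\mu_a$. Define an element $\Lambda$ of the complex Cartan subalgebra by $\omega_a(\Lambda)=e^{\ii\pi n/h}\mu_a$ for $a\in I_n$, $n=0,1$. For a real \emph{direction} $\theta$ and a weight $\lambda$, put
\[
\xi_\theta(\lambda)=\re\big(e^{-\ii\pi\theta/h}\lambda(\Lambda)\big).
\]
The next lemma is the usual description of the Coxeter plane, cf.\ \cite{St,FLO}.

\begin{lemma}\label{plane}\leavevmode
\begin{enumerate}
\item[(i)] $\lambda_{a,n}(\Lambda)=e^{\ii\pi n/h}\mu_a$ for all $n$ and $a\in I_n$.
\item[(ii)] If $m<\theta<m+1$, then $c_m\Phi^+$ is the set of roots on which $\xi_\theta$ is positive.
\item[(iii)] If $a\in I_k$ and $k-h<m\le k$, then $c_k\alpha_a\in c_m\Phi^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
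Both sides of (i) satisfy the first recursion in \eqref{rec}, and they agree for $n=0,1$. The second equation in \eqref{rec} then gives
\begin{equation}\label{sine}
\xi_\theta(c_k\alpha_a)=2\mu_a\sin\frac{\pi}{h}\,\sin\frac{\pi(k+1-\theta)}{h},\qquad a\in I_k .
\end{equation}
The simple roots of $c_m\Phi^+$ are $c_m\alpha_a$ for $a\in I_m$, and $c_m\alpha_b=-c_{m-1}\alpha_b$ for $b\in I_{m-1}$. By \eqref{sine}, $\xi_\theta$ is positive on all of them when $m<\theta<m+1$. This is (ii). In (iii) we have $0<k+1-\theta<h$ for the same $\theta$, so \eqref{sine} and (ii) give the claim.
\end{proof}

In \cite{ESV}, $\Lambda$ is the leading matrix of the linear problem in a frame where it is diagonal, and the $\UU_{(a)}^{[n]}$ are the leading coefficients of the WKB solutions. We need this only to match the definitions below with theirs.

\section{Extended Q-system}\label{sec:ext}

\subsection{The relations to be proved}

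Choose finitely many pairs $(a_i,n_i)$ with $a_i\in I_{n_i}$, and an intertwiner $\pi$ from $\bigotimes_iL_{a_i}$ to an irreducible module $L$. The resulting \emph{fused product} and its standard value are
\[
X=\pi\Big(\bigotimes_iQ_{(a_i)}^{[n_i]}\Big),\qquad X^0=\pi\Big(\bigotimes_i\UU_{(a_i)}^{[n_i]}\Big).
\]
By Lemma~\ref{plane}(i), $\Lambda X^0=\mu X^0$ with $\mu=\sum_ie^{\ii\pi n_i/h}\mu_{a_i}$. The \emph{cone} of the product is the open interval
\[
K=(\max n_i-h-1,\ \min n_i+h+1),
\]
which we require to be non-empty. For each eigenvalue $\mu'\ne\mu$ of $\Lambda$ on $L$, put
\[
D(\mu')=\big\{\theta:\ \re\big(e^{-\ii\pi\theta/h}(\mu-\mu')\big)>0\big\}.
\]
This set consists of open intervals of length $h$, separated by gaps of length $h$. The relations of \cite[Section~3.1]{ESV} are the following.

\paragraph{Projection relations.} If $\mu$ is not an eigenvalue of $\Lambda$ on $L$, and $K$ meets every $D(\mu')$, then $X=0$.

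\paragraph{Quantisation relations.} If $L$ is trivial and $\mu=0$, then $X$ equals the number $X^0$.

\paragraph{Fusion relations.} Let $X,\tilde X$ be fused products with the same $L$ and $\mu$, and with $X^0=\kappa\tilde X^0$. Suppose that for every $\mu'$ some connected component of $D(\mu')$ meets both cones $K$ and $\tilde K$. Then $X=\kappa\tilde X$.

\medskip
The direction $k$ of \cite{ESV} is $-\theta/2$. Our $K$ is their cone of applicability $[\alpha,\beta]_+$, including the margin $\epsilon=\frac12$ at each end. The hypothesis of a fusion relation spells out their requirement that both sides be the same $S$- or $S^*$-solution.

An \emph{extended Q-system} is a family of non-zero vectors that satisfies \eqref{QQ} and all the relations above. In \cite{ESV}, non-vanishing is enforced by the relation $\langle Q_{(a)}^{[h/2]},Q_{(a^*)}^{[-h/2]}\rangle=1$.

\subsection{Universality}

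\begin{theorem}\label{A}
Any non-zero $q_a^{[n]}$ are the top components of an extended Q-system, and hence of a Weyl-orbit system. If $Q$ is such an extended Q-system, then every generic Weyl-orbit system with these top components is the extremal part of $xQ$ for some $x\in N_-$.
\end{theorem}

\begin{theorem}\label{B}
Every generic Weyl-orbit system is the extremal part of exactly one extended Q-system.
\end{theorem}

A \emph{height function} assigns to each node an integer $p_a$ with $a\in I_{p_a}$, such that $|p_a-p_b|=1$ for $a\sim b$.

\begin{theorem}\label{C}
Every solution of \eqref{QQ} in non-zero vectors is an extended Q-system. It is also a fused flag: for each height function $p$ there is $g_p\in G$ with $Q_{(a)}^{[p_a]}=g_pv_a$ for all $a$.
\end{theorem}

Now let $\KK$ be the field of meromorphic functions on a connected domain preserved by the shift of the spectral parameter, and write $\tau f=f^{[2]}$. A system \emph{consists of functions} if $Q_{(a)}^{[n+2]}=\tau Q_{(a)}^{[n]}$ for all $a\in I_n$. The symmetries of such systems are the periodic ones, $\tau x=x$.

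\begin{theorem}\label{D}
Theorems~\ref{A}--\ref{C} hold for systems of functions and periodic symmetries. For the existence claim of Theorem~\ref{A}, assume that $\tau f-f=\varphi$ is solvable for every $\varphi\in\KK$. For a Weyl-orbit system of functions, the following are equivalent:
\begin{enumerate}
\item[(a)] no top component vanishes identically;
\item[(b)] the system is generic;
\item[(c)] the system has an extension.
\end{enumerate}
The extension is holomorphic wherever the Weyl-orbit system is.
\end{theorem}

Thus the ``generic enough'' hypothesis of \cite{ESV} can be taken to be $q_a\not\equiv0$, and nothing is assumed at individual values of the spectral parameter. Theorem 3.2 of \cite{ESV} is worded for all Weyl-orbit systems, but (a) has to be understood there. Indeed, in rank at least two, zero solves \eqref{WQQ} and has no extension.

The equation $\tau f-f=\varphi$ cannot be avoided either, since \eqref{WQQ} is of this form already in rank one. For a translation of $\CC$, it has a meromorphic solution for every meromorphic $\varphi$ \cite{Hur}. This covers additive shifts, and also multiplicative shifts on the universal cover of $\CC^\times$. On any other domain Theorem~\ref{A} still gives a solution as a sequence, which is what \cite{ESV} constructs.

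\subsection{Chains satisfy all the relations}\label{sec:exist}

Fix a chain $g_n$ and put $N_m=c_mNc_m^{-1}$. Let $J$ be an open interval with integer ends. Call $g\in G$ \emph{adapted} to $J$ if
\[
g_m\in g\,c_mN\qquad\text{whenever }(m,m+1)\subset J .
\]
In this case $Q_{(a)}^{[n]}=g\,\UU_{(a)}^{[n]}$ for every $n$ in the closure of $J$. Two elements adapted to $(m,m+1)$ differ by a right factor in $N_m$.

\begin{lemma}\label{window}
If $J$ has length at most $h+1$, then some $g$ is adapted to $J$.
\end{lemma}
\begin{proof}
The element $g_nc_n^{-1}$ is adapted to $(n,n+1)$. Suppose $g$ is adapted to $(n,k+1)$ with $k<n+h$. Put $\bar s=\prod_{a\in I_k}\bar s_a$. Each $m_{a,k}$ has the form $x_a(t)\bar s_ax_a(t')$, so $g_{k+1}\in gc_kN\bar sN$.

The only positive roots that $\bar s$ makes negative are the $\alpha_a$ with $a\in I_k$. So every element of $N\bar sN$ lies in $\prod_{a\in I_k}x_a(t_a)\,\bar sN$ for suitable $t_a$. Hence
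\[
g_{k+1}\in gS\,c_{k+1}N,\qquad S=c_k\prod_{a\in I_k}x_a(t_a)\,c_k^{-1}.
\]
By Lemma~\ref{plane}(iii), $S\in N_m$ for $n\le m\le k$. Therefore $gS$ is adapted to $(n,k+2)$, and we continue by induction.
\end{proof}

\begin{lemma}\label{key}
Let $X$ be a fused product with cone $K$. Suppose $g$ is adapted to a non-empty interval $J\subset K$ that meets every $D(\mu')$. Then
\begin{equation}\label{master}
X=gX^0 .
\end{equation}
\end{lemma}
\begin{proof}
Take $\theta\in(m,m+1)\subset J$, and let $Q_{(a)}^{[n]}$ be a factor of $X$. Since $J\subset K$, the interval spanned by $m$, $m+1$ and $n$ has length at most $h+1$. Let $g'$ be adapted to it. Then $Q_{(a)}^{[n]}=g'\UU_{(a)}^{[n]}$ and $g'\in gN_m$. By Lemma~\ref{plane}(ii),
\[
g^{-1}Q_{(a)}^{[n]}=\UU_{(a)}^{[n]}+\big(\text{vectors of weights $\lambda$ with }\xi_\theta(\lambda)>\xi_\theta(\lambda_{a,n})\big).
\]
Take the tensor product of these expansions and apply $\pi$. It follows that every eigenvalue $\mu'$ of $\Lambda$ that occurs in the vector $g^{-1}X-X^0$ satisfies
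\[
\re\big(e^{-\ii\pi\theta/h}(\mu'-\mu)\big)>0 .
\]
The vector does not depend on $\theta$, so this holds for all non-integer $\theta\in J$. Clearly $\mu'=\mu$ cannot occur. No other $\mu'$ can occur, because the non-empty open set $J\cap D(\mu')$ contains a non-integer point. Hence $g^{-1}X=X^0$.
\end{proof}

\begin{lemma}\label{all}
The Q-vectors of a chain form an extended Q-system.
\end{lemma}
\begin{proof}
They are non-zero, and they satisfy \eqref{QQ} by Lemma~\ref{solve}. Any interval of length $h+1$ meets every $D(\mu')$. So if $K$ meets every $D(\mu')$, then so does a subinterval $J$ with integer ends and length at most $h+1$. Lemmas~\ref{window} and~\ref{key} then give \eqref{master}. In a projection relation $X^0=0$, and in a quantisation relation $g$ acts trivially. Both kinds of relation follow.

For a fusion relation it is enough to obtain \eqref{master} for $X$ and $\tilde X$ with the same $g$. Suppose first that $K$ and $\tilde K$ overlap. Three pairwise intersecting intervals have a common point, so $K\cap\tilde K$ meets every $D(\mu')$. We then choose $J$ inside $K\cap\tilde K$.

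Suppose next that $K$ ends at $j$ and $\tilde K$ begins at $\tilde\jmath\ge j$. If there is no $\mu'$, then $\Lambda$ is a scalar on $L$, so $L$ is trivial and the quantisation relations apply. Otherwise each $D(\mu')$ has a component that contains $[j,\tilde\jmath\,]$, so $\tilde\jmath-j\le h-1$. Take $g$ adapted to $(j-1,\tilde\jmath+1)$. Apply Lemma~\ref{key} to $X$ on $(j-1,j)$, and to $\tilde X$ on $(\tilde\jmath,\tilde\jmath+1)$.
\end{proof}

\subsection{Uniqueness}

A reduced word $s_{a_1}\cdots s_{a_\ell}$ for the longest element of the Weyl group defines a \emph{gallery}. This is the sequence of chambers $w_k=s_{a_1}\cdots s_{a_k}$, $0\le k\le\ell$. Every chamber lies on some gallery. Walking along a gallery is the reproduction procedure of \cite{MV}, and our use of braid moves imitates the treatment of minors in \cite{BZ}.

\begin{lemma}\label{braid}
If two Weyl-orbit systems agree on one gallery, and one of them is generic, then they are equal.
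\end{lemma}
\begin{proof}
It suffices to show that agreement survives a braid move. Exchanging two commuting reflections brings no new weight into the gallery. Now replace $s_as_bs_a$ by $s_bs_as_b$, starting at the chamber $w$. The two end chambers $w$ and $ws_bs_as_b$ belong to both galleries. The only weight of the two new chambers that is not in an end chamber is $ws_b\omega_b$.

Consider \eqref{WQQ} for the chamber $ws_b$ and the node $a$. Its left side involves the components at $w\omega_a$ and $ws_bs_a\omega_a$, which are in the end chambers. Its right side is the component at $ws_b\omega_b$ times non-zero components in the chamber $w$. So the new component is the same in both systems.
\end{proof}

\begin{lemma}\label{walk}
Let $Q$ solve \eqref{QQ}, and let $P$ be a generic Weyl-orbit system with the same top components. Then $P$ is the extremal part of $xQ$ for some $x\in N_-$.
\end{lemma}
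\begin{proof}
Fix a gallery, and suppose that $Q$ and $P$ agree in the chambers $w_j$ with $j<k$. Put $a=a_k$ and $w=w_{k-1}$. The only new weight in the chamber $w_k$ is $ws_a\omega_a$. Subtracting the relations \eqref{WQQ} for the two systems shows that
\begin{equation}\label{ratio}
\rho=\frac{P_{a,w\bar s_a}^{[n]}-(Q_{(a)}^{[n]})_{w\bar s_a}}{P_{a,w}^{[n]}}
\end{equation}
does not depend on $n$. Put $\beta=w_k\alpha_a$. The word is reduced, so $w_j^{-1}\beta<0$ for all $j<k$, and in particular $\beta<0$. Act on $Q$ by $\exp(tE_\beta)\in N_-$, where $t$ is a suitable complex multiple of $\rho$. By Lemma~\ref{root}, this makes $Q$ agree with $P$ in $w_k$ and changes nothing in the earlier chambers. After $\ell$ steps, Lemma~\ref{braid} applies.
\end{proof}

\begin{lemma}\label{unique}
Two solutions $Q,Q'$ of \eqref{QQ} with the same generic extremal part are equal.
\end{lemma}
\begin{proof}
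Fix a node $a$ and an indeterminate $t$. Then $x_a(t)Q$ and $x_a(t)Q'$ solve \eqref{QQ} over $\KK(t)$. Their extremal parts are generic, as one sees by setting $t=0$.

Take a gallery with $a_1=a$. By Lemma~\ref{root}, the new top components are linear combinations of the old extremal components, so they agree. The components in the chambers $w_k$ with $k\ge1$ are unchanged, because $w_k^{-1}\alpha_a<0$. By Lemma~\ref{braid}, $x_a(t)Q$ and $x_a(t)Q'$ again have the same generic extremal part.

Repeat this with new indeterminates. For any nodes $b_1,\dots,b_j$, we find that all top components of $x_{b_j}(t_j)\cdots x_{b_1}(t_1)(Q-Q')$ vanish. Taking the coefficient of $t_1\cdots t_j$ gives the same for $e_{b_j}\cdots e_{b_1}(Q-Q')$. But in an irreducible module, every non-zero vector is sent by some monomial in the $e_b$ to a vector with non-zero top component. Hence $Q=Q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
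Existence follows from Lemmas~\ref{solve} and~\ref{all}. The second claim is Lemma~\ref{walk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take a chain $g_n$ with the given top components. By Lemma~\ref{walk}, some chain $xg_n$ has the given extremal part. Its Q-vectors form an extended Q-system by Lemma~\ref{all}, and this is the only one by Lemma~\ref{unique}.
\end{proof}

\subsection{Fused flags}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $Q$ be a solution of \eqref{QQ} in non-zero vectors. Since $L_a$ is irreducible, each condition $(yQ_{(a)}^{[n]})_w=0$ defines a proper subvariety of $G(\CC)$. Countably many of these do not cover $G(\CC)$, so some $yQ$ has a generic extremal part. As in the last proof, there is a chain with the same extremal part, and by Lemma~\ref{unique} its Q-vectors are $yQ$. Hence $Q$ also comes from a chain $g_n$, and Lemma~\ref{all} applies.

Now let $p$ be a height function, and fix $n\le\min p_a$. Call a factor $m_{b,k}$ with $k\ge n$ \emph{early} if $k<p_b$, and \emph{late} otherwise. Define $g_p$ as $g_n$ times the product of all early factors, in order of increasing $k$.

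A late factor $m_{b,k}$ commutes with every early factor $m_{c,l}$ with $l>k$. Indeed, $c=b$ or $c\sim b$ would force $l\le p_c-2<p_b\le k$. Fix a node $a$, and let $g'$ be $g_n$ times the early factors with $k<p_a$. Then
\[
g_{p_a}=g'\cdot(\text{late factors with }k<p_a),\qquad
g_p=g'\cdot(\text{early factors with }k\ge p_a).
\]
Neither bracket contains a factor at the node $a$, so both brackets fix $v_a$. Therefore $g_pv_a=g_{p_a}v_a=Q_{(a)}^{[p_a]}$.
\end{proof}

The same commutation rule gives $g_p^{-1}g_{p+2}=\prod_am_{a,p_a}$, ordered by increasing $p_a$. This element lies in the Bruhat cell of the Coxeter element with that order of reflections. For a system of functions $\tau g_p\in g_{p+2}N$, so we also recover the oper of \cite[Section~3.4]{ESV}.

\subsection{From sequences to functions}\label{sec:fun}

\begin{proof}[Proof of Theorem~\ref{D}]
\emph{Functions and periodicity.} Theorem~\ref{C} needs no change. Let $Q$ be the extension of a generic Weyl-orbit system of functions. The sequence $n\mapsto\tau^{-1}Q_{(a)}^{[n+2]}$ solves \eqref{QQ} and has the same extremal part. By Lemma~\ref{unique} it equals $Q$, so $Q$ consists of functions. If $P$ and $Q$ in Lemma~\ref{walk} consist of functions, then at each step the ratio \eqref{ratio} satisfies $\tau\rho=\rho$. So $x$ is periodic.

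\emph{Existence.} For functions $q_a$, the chain \eqref{miura} satisfies $\tau m_{a,n}=m_{a,n+2}$ and $g_2=A\,\tau g_0$ with $A\in N_-$. If $x\in N_-$ solves $\tau x=xA$, then $\tau(xg_n)=xg_{n+2}$ for all $n$. The chain $xg_n$ then gives the required functions. Write $x=\exp\sum_{\beta>0}y_\beta E_{-\beta}$. The equation for $x$ becomes $\tau y_\beta-y_\beta=\varphi_\beta$, where $\varphi_\beta$ depends only on $A$ and on the $y_{\beta'}$ of smaller height. We solve it by induction on the height.

\emph{Genericity.} Suppose that no component in a chamber $w$ vanishes identically. Then the right side of \eqref{WQQ} is non-zero, so the same is true in every chamber $ws_a$, and hence in all chambers. This gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) was shown above. An extension comes from a chain, and $g_0\in NwB$ for some $w$. Its components in the chamber $w$ are then non-zero, which gives (c)$\Rightarrow$(a).

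\emph{Holomorphy.} Suppose that $Q_{(a)}^{[n]}=g_nv_a$ has a pole at a point where its extremal part is holomorphic. Its leading Laurent coefficient $V\neq0$ then has zero extremal part. The orbit of the line $\CC v_a$ is closed in projective space, so it contains the line $\CC V$. By the Bruhat decomposition, $V$ is a multiple of a vector in $Nwv_a$ for some $w$. Then $V_w\ne0$, a contradiction.
\end{proof}

\section{Conclusions and outlook}

An extended Q-system is the same thing as the family of Q-vectors of a chain \eqref{chain}. Its fusion, quantisation and projection relations all follow from \eqref{master}, and their constants can be read off from the standard chain. We have not addressed the non-simply-laced case, nor the completeness and faithfulness conjectures of \cite{ESV}, which concern Q-functions with prescribed analytic structure.

\begin{thebibliography}{99}
\small
\bibitem{BZ} A.~Berenstein, A.~Zelevinsky, \emph{Total positivity in Schubert varieties}, Comment. Math. Helv. 72 (1997) 128--166.
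\bibitem{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem{DH} J.~Dou\c{c}ot, A.~Hohl, \emph{Combinatorics of the Fourier transform: Stokes data, Gale duality and frieze patterns}, arXiv:2608.17992.
\bibitem{ESV} S.~Ekhammar, H.~Shu, D.~Volin, \emph{Extended systems of Baxter Q-functions and fused flags I: simply-laced case}, arXiv:2008.10597.
\bibitem{EV} S.~Ekhammar, D.~Volin, \emph{Bethe algebra using pure spinors}, arXiv:2104.04539.
\bibitem{FL} L.~Francone, B.~Leclerc, \emph{Cluster structures on schemes of bands}, arXiv:2504.14012.
\bibitem{FH} E.~Frenkel, D.~Hernandez, \emph{Extended Baxter relations and QQ-systems for quantum affine algebras}, arXiv:2312.13256.
\bibitem{FKSZ} E.~Frenkel, P.~Koroteev, D.~Sage, A.~Zeitlin, \emph{$q$-Opers, QQ-systems, and Bethe Ansatz}, arXiv:2002.07344.
\bibitem{FLO} A.~Fring, H.~C.~Liao, D.~Olive, \emph{The mass spectrum and coupling in affine Toda theories}, Phys. Lett. B 266 (1991) 82--86.
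\bibitem{GHJ} F.~Goodman, P.~de la Harpe, V.~Jones, \emph{Coxeter graphs and towers of algebras}, Springer, 1989.
\bibitem{GH} M.~Guest, N.-K.~Ho, \emph{Kostant, Steinberg, and the Stokes matrices of the tt*-Toda equations}, arXiv:1802.01126.
\bibitem{HS} C.~Hertling, C.~Sabbah, \emph{Examples of non-commutative Hodge structures}, arXiv:0912.2754.
\bibitem{Hur} A.~Hurwitz, \emph{Sur l'int\'egrale finie d'une fonction enti\`ere}, Acta Math. 20 (1897) 285--312.
\bibitem{KLLPW} J.~Kamnitzer, A.~Labelle, A.~Leroux-Lapierre, T.~Pinet, A.~Weekes, \emph{Category $\mathcal O$ for truncated shifted Yangians and the bi-infinite Bott--Samelson variety}, arXiv:2607.04480.
\bibitem{KZ} P.~Koroteev, A.~Zeitlin, \emph{$q$-Opers, QQ-systems, and Bethe Ansatz II: generalized minors}, arXiv:2108.04184.
\bibitem{MRV} D.~Masoero, A.~Raimondo, D.~Valeri, \emph{Bethe Ansatz and the spectral theory of affine Lie algebra-valued connections I. The simply-laced case}, Commun. Math. Phys. 344 (2016) 719--750.
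\bibitem{MV} E.~Mukhin, A.~Varchenko, \emph{Discrete Miura opers and solutions of the Bethe Ansatz equations}, Commun. Math. Phys. 256 (2005) 565--588.
\bibitem{St} R.~Steinberg, \emph{Finite reflection groups}, Trans. Amer. Math. Soc. 91 (1959) 493--504.
\bibitem{Sun} J.~Sun, \emph{Polynomial relations for $q$-characters via the ODE/IM correspondence}, SIGMA 8 (2012) 028.
\bibitem{Z} A.~Zeitlin, \emph{Differential monodromy, $q$-opers, and universal $(G,q)$-Wronskians}, arXiv:2611.13446.
\end{thebibliography}

\end{document}
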